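\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sn}{\mathbf S(n)}
\newcommand{\bi}{\mathbf i}
\newcommand{\fin}{\hfill$\bigcirc$}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Universality of spaces of generic configurations]
{Cohomological universality of spaces of geometrically generic configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
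\noindent Fix $m\ge2$, and let $\mathcal E^n(X,gp)$ be the space of ordered
$n$-tuples of points in linearly general position in $X=\mathbb{CP}^m$ or $\C^m$.
We prove that the cohomology of these smooth rational varieties is universal.
Every cohomology group of every smooth quasi-projective variety over $\Q$, with
its mixed Hodge structure and its Galois action, is up to a Tate twist a
subquotient of the cohomology of $\mathcal E^n(X,gp)$ for all large $n$. Every
irreducible Galois constituent survives in the number of points over finite
fields, and occurs for unordered configurations as well. We also show that the
number of $n$-arcs in $\PP^m(\F_q)$, or of MDS codes of length $n$ and dimension
$m+1$, is not a quasipolynomial in $q$ whenever $(m-1)(n-m-3)>4$. In the plane it
is therefore a quasipolynomial exactly for $n\le9$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

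\noindent This paper is about the cohomology of spaces of points in general position.
\vskip5pt

\noindent Let $X$ be $\mathbb{CP}^m$ or $\C^m$, and let $n\ge m+3$. Following
Y.~Feler \cite{Feler}, we call an $n$-tuple of points of $X$ \emph{geometrically
generic} if any $m+1$ of its points span $X$. Such tuples form the space
$\mathcal E^n(X,gp)$, and its quotient by the symmetric group $\Sn$ is the
unordered space $\mathcal C^n(X,gp)$. The \emph{reduced space}
$$
M_{m,n}=\mathcal E^n(\mathbb{CP}^m,gp)/\mathbf{PGL}(m+1)
$$
is the complement of a hypersurface in an affine space of dimension
$$
d=m(n-m-2).
$$
All these spaces are defined over $\mathbb Z$.
\vskip5pt

\noindent Feler showed that their analytic behaviour for $m>1$ is much the same as
on the line. For example, if $n\ne2m+2$, a holomorphic self-map of
$\mathcal E^n(X,gp)$ that commutes with $\Sn$ moves each configuration by a
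projective transformation. He also drew attention to their topology, which was the
obstacle to going further. Little is known about it. The first homology group and
the fundamental group were studied in \cite{Barvinok}, \cite{Moulton} and
\cite{Terasoma}. For $m=1$ the cohomology of $M_{m,n}$ is generated by logarithmic
$1$-forms \cite{Arnold}, so it is of Tate type. R.~Das and B.~O'Connor \cite{DO}
computed the cohomology for $m=2$ and $n\le6$, and found that it is of Tate type too.
\vskip5pt

\noindent Our main result says that for $m\ge2$ these cohomology groups eventually
contain everything that a variety over $\Q$ can contain. Below, $H_c^*$ is
cohomology with compact supports and $(j)$ is the Tate twist.

\begin{Theorem}\label{main}
Let $Z$ be an equidimensional quasi-projective variety over $\Q$, and let $i\ge0$.
There are integers $c$ and $j$ such that the following holds for all $m\ge2$ and
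$n\ge m+c$.

$a)$ $H^i_c(Z)(j)$ is a subquotient of $H^d_c(M_{m,n})$.

$b)$ If $Z$ is smooth, then a Tate twist of $H^i(Z)$ is a subquotient of
$H^d(\mathcal E^n(X,gp))$, both for $X=\mathbb{CP}^m$ and for $X=\C^m$.

These statements hold for rational mixed Hodge structures and for $\ell$-adic
representations of $\Gal(\overline\Q/\Q)$.
\end{Theorem}

\noindent The number of points over a finite field is an alternating sum over all
cohomology groups, so a representation that is present in one of them might still
cancel. We prove that a suitable twist never does.

\begin{Definition}\label{def:minimal}
Let $K$ be $\Q$ or $\F_p$, and let $\Lambda=\overline\Q_\ell$, where
$\ell\ne\operatorname{char}K$. An irreducible representation $\rho$ of
$\Gal(\overline K/K)$ over $\Lambda$ \emph{occurs} in a representation $H$ if its
multiplicity $[H:\rho]$ as a composition factor is positive. We call $\rho$
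\emph{effective} if it occurs in $H^*_c(Z)$ for some variety $Z$ over $K$. We call
it \emph{minimal} if $\rho$ is effective and $\rho(1)$ is not. Every effective
representation has exactly one minimal twist (Lemma \ref{lem:twist}).

For a variety $V$ put $\chi_\rho(V)=\sum_i(-1)^i[H^i_c(V):\rho]$. The Grothendieck
trace formula reads
\begin{equation}\label{trace}
\#V(\F_q)=\sum_\rho\chi_\rho(V)\,\tr\rho(\mathrm{Fr}_q).
\end{equation}
Here $q$ is a power of $p$; for $K=\Q$ one takes an integral model of $V$ and omits
finitely many $p$. \fin
\end{Definition}

\begin{Theorem}\label{count}
Let $\rho$ be a minimal representation over $\Q$ or over $\F_p$.

$a)$ There is $c$ such that $(-1)^d\chi_\rho(M_{m,n})>0$ for all $m\ge2$ and $n\ge m+c$.

$b)$ For every $m\ge2$ and all sufficiently large $n$, the product
$\Lambda[\Sn]\otimes\rho$ of the regular representation with $\rho$ is a subquotient
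of $H^d_c(M_{m,n})$, and $(-1)^d\chi_\rho(M_{m,n}/\Sn)>0$.
\end{Theorem}

\noindent A geometrically generic $n$-tuple in $\PP^m(\F_q)$ is called an (ordered)
\emph{$n$-arc}. Put $N_{m,n}(q)=\#M_{m,n}(\F_q)$. The number of $n$-arcs is
$\#\mathbf{PGL}(m+1,\F_q)\cdot N_{m,n}(q)$, and the number of linear MDS codes of
length $n$ and dimension $m+1$ is $(q-1)^{n-1}N_{m,n}(q)$. A function of $q$ is a
\emph{quasipolynomial} if it is a polynomial on each residue class modulo some integer.

\begin{Theorem}\label{arcs}
Suppose that $(m-1)(n-m-3)>4$. Let $K$ be $\Q$, or $\F_p$ with $p\ne11$, and let
$E$ be the elliptic curve $w^2-w=y^3-y^2$. Then $(-1)^d\chi_\rho(M_{m,n})>0$ for
every $\rho$ that occurs in $H^1(E)$.

Consequently $N_{m,n}(q)$, the number of $n$-arcs and the number of MDS codes are
not quasipolynomials. This remains true if $q$ runs only through the primes, or only
through the powers of one prime $p\ne11$.
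\end{Theorem}

\begin{Remark}
The universality theorem of N.~Mn\"ev \cite{Mnev} (see also \cite{Vershik},
\cite{Lafforgue}, \cite{LV}) realizes arbitrary varieties, up to stable equivalence,
as strata of configurations with prescribed \emph{degeneracies}. P.~Belkale and
P.~Brosnan \cite{BB} used such strata to show that point counts of graph hypersurfaces
are arbitrarily complicated. Over $\mathbb R$, Mn\"ev also proved universality for
generic configurations with prescribed signs of determinants. Over $\C$ there are no
signs, and for each $m$ and $n$ there is just one generic stratum. Theorem \ref{main}
is a universality theorem for this stratum. \fin
\end{Remark}

\begin{Remark}
The problem of counting arcs goes back to B.~Segre. The function $N_{2,n}(q)$ was
computed by D.~Glynn \cite{Glynn} for $n\le8$, and by A.~Iampolskaia, A.~Skorobogatov
and E.~Sorokin \cite{ISS} for $n=9$. In these cases it is a quasipolynomial. Glynn's
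method, developed further in \cite{KKLPW} and \cite{Isham}, expresses $N_{m,n}(q)$ as
a signed sum over degenerate strata. Quasipolynomiality was expected to fail from ten
points on, where curves of genus one and K3 surfaces appear among the strata
\cite{IKKLPW}. I know of no earlier proof, for any $m$ and $n$, that such
contributions do not cancel.

By Theorem \ref{arcs}, the number of $n$-arcs in the plane is a quasipolynomial if and
only if $n\le9$. Since $N_{1,n}(q)$ is a polynomial and $M_{m,n}\cong M_{n-m-2,n}$,
the question is now decided for all pairs $(m,n)$ other than $(3,8)$. \fin
\end{Remark}

\begin{Remark}
The pair $(3,8)$ is not treated here. For the unordered spaces we obtain all
irreducible constituents (Corollary \ref{unordered}), but not all extensions between
them. We prove nothing about torsion in cohomology or about fundamental groups. \fin
\end{Remark}

\noindent The proofs are organized as follows. If $D$ is a smooth hypersurface in a
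smooth \emph{affine} variety $U$, then the lowest compactly supported cohomology group
of $D$ injects into that of $U\setminus D$. Hence no cohomology is lost along a chain
of degenerations whose total spaces are all affine (Section \ref{sec:faces}). In
Section \ref{sec:plane} we construct such a chain from $M_{m,n}$ to the complement of
an arbitrary affine hypersurface. It ends at the whole complement, and not at an open
part of it; this is what preserves extensions in Theorem \ref{main}. In Section
\ref{sec:minimal} we show that a minimal representation occurs in only one degree of
the cohomology of a smooth affine variety, so that it cannot cancel. Section
\ref{sec:sym} deals with the action of $\Sn$, and Section \ref{sec:proofs} completes
the proofs.

\begin{Remark}
Several tools are borrowed. Arithmetic by means of complete quadrangles is due to von
Staudt. Constructible configurations, and auxiliary variables that separate the
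intermediate results of a computation, come from the proofs of Mn\"ev's theorem cited
above. The use of Artin's vanishing theorem is in the spirit of the ``basic lemma'' of
Beilinson and Nori. A Hodge-theoretic counterpart of minimal representations underlies
the genus of a pair of varieties studied by F.~Brown and C.~Dupont \cite{BD}. \fin
\end{Remark}

\section{Faces of affine varieties}\label{sec:faces}

\subsection{Notation and standard facts}\label{ss:notation}
The ground field $K$ is $\Q$ or $\F_p$. A variety is a reduced separated scheme of
finite type over $K$, and its points are taken over $\overline K$. Cohomology is
\'etale cohomology over $\overline K$ with coefficients in $\Lambda$. For $K=\Q$,
Sections \ref{sec:faces}, \ref{sec:plane} and \ref{ss:main} may also be read with
rational singular cohomology; all maps used there are morphisms of mixed Hodge
structures.

For a closed subvariety $D\subset U$ there is the exact sequence
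\begin{equation}\label{les}
\cdots\to H^i_c(U\setminus D)\to H^i_c(U)\to H^i_c(D)\to H^{i+1}_c(U\setminus D)\to\cdots.
\end{equation}
Besides Poincar\'e duality, we use the following three theorems.
\vskip5pt

(A) If $V$ is smooth and affine of pure dimension $e$, then $H^i_c(V)=0$ for $i<e$.
This is the dual form of Artin's theorem \cite[Exp.~XIV]{SGA4}.

(L) Let $V$ be a smooth closed subvariety of an affine space, of pure dimension
$e\ge1$, and let $V'$ be its section by a general affine hyperplane. Then $V'$ is
smooth, and the Gysin map $H^{i-2}_c(V')(-1)\to H^i_c(V)$ is surjective for $i>e$.
This is the dual form of the affine weak Lefschetz theorem \cite[3.4.1]{Katz}.

(W) For a variety $V$ over $\F_p$, every Frobenius eigenvalue on $H^i_c(V)$ has
absolute value $p^{w/2}$ for an integer $w$ with $0\le w\le i$, called its weight
\cite[3.3]{Deligne}. For a variety over $\Q$ the same holds at all but finitely many $p$.
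\vskip5pt

\noindent We write a configuration as $P=(P_1,\dots,P_n)$. It \emph{starts with the
standard frame} if $P_1,\dots,P_{m+1}$ are the coordinate points and
$P_{m+2}=[1:\cdots:1]$. The space $M_{m,n}$ is identified with the set of generic
configurations that start with the standard frame. Thus $P_1,\dots,P_m$ are the points
at infinity of the coordinate axes of $\A^m$, the point $P_{m+1}$ is the origin, and
the remaining points lie in $\A^m$.

We represent $P_1,\dots,P_m$ by the basis vectors, and $z\in\A^m$ by the vector
$(z,1)$. For a list $\bi$ of $m+1$ indices, $\Delta_\bi$ is the determinant of the
corresponding vectors. Its sign will never matter. Then $M_{m,n}$ is the subset of
$\A^d$ where $\Delta_\bi\ne0$ for all lists $\bi$ of distinct indices.

\subsection{Faces and their cohomology}
For a smooth affine variety $V$ of pure dimension $e$, put $h(V)=H^e_c(V)$.

\begin{Definition}\label{def:face}
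Let $U$ be a smooth irreducible affine variety, and let $D\subset U$ be a smooth
irreducible closed subvariety of codimension one. Then $U\setminus D$ is affine, and
we write $D\prec U\setminus D$. We extend $\prec$ to the smallest reflexive and
transitive relation on isomorphism classes of smooth irreducible affine varieties.
If $W\prec V$, we call $W$ a \emph{face} of $V$. \fin
\end{Definition}

\begin{Lemma}\label{lem:face}
If $W\prec V$, then $h(W)$ embeds in $h(V)$.
\end{Lemma}

\begin{proof}
Let $D\subset U$ be as in the definition, with $\dim D=e$. Then $H^e_c(U)=0$ by (A).
So the map $H^e_c(D)\to H^{e+1}_c(U\setminus D)$ in \eqref{les} is injective.
\end{proof}

\noindent The next variant requires nothing of the smaller variety.

\begin{Lemma}\label{lem:equations}
Let $U$ be smooth and affine of pure dimension $e$, and let $Z$ be the common zero set
of regular functions $f_1,\dots,f_r$ on $U$. Then $H^i_c(Z)=0$ for $i<e-r$, and
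$H^{e-r}_c(Z)$ embeds in $H^e_c(\{f_1\cdots f_r\ne0\})$.
\end{Lemma}

\begin{proof}
We use induction on $r$; the case $r=0$ is (A). Put $Z'=\{f_1=\dots=f_{r-1}=0\}$ and
$U'=\{f_r\ne0\}$, and consider the exact sequence
$$
H^i_c(Z')\to H^i_c(Z)\to H^{i+1}_c(Z'\cap U').
$$
For $i\le e-r$ the first group vanishes by induction. Now apply the induction
hypothesis to $U'$. The third group vanishes for $i<e-r$, and for $i=e-r$ it embeds in
$H^e_c(\{f_1\cdots f_r\ne0\})$.
\end{proof}

\noindent Let $W$ be a smooth irreducible affine variety, and let
$G\in\mathcal O(W)[t_1,\dots,t_s]$ be non-zero. Take the coefficient of the lowest
power of $t_1$ that appears in $G$, then in it the coefficient of the lowest power of
$t_2$, and so on. The result is an element of $\mathcal O(W)$, which we call the
\emph{lowest coefficient} of $G$. The lowest coefficient of a product is the product
of the lowest coefficients.

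\begin{Lemma}\label{lem:lowest}
If the lowest coefficient of $G$ is a unit of $\mathcal O(W)$, then $W$ is a face of
the open subset $\{t_1\cdots t_s\,G\ne0\}$ of $W\times\A^s$.
\end{Lemma}

\begin{proof}
For $s=0$ the subset is $W$. Let $s>0$. Dividing $G$ by a power of $t_1$ does not
change the subset, so we may assume that $G_0=G|_{t_1=0}$ is non-zero. Put
$U=\{t_2\cdots t_s\,G\ne0\}$ and $D=U\cap\{t_1=0\}$. Then $U\setminus D$ is our
subset, and $D=\{t_2\cdots t_s\,G_0\ne0\}\subset W\times\A^{s-1}$. By induction,
$W\prec D\prec U\setminus D$.
\end{proof}

\subsection{Increasing $m$ and $n$}

\begin{Lemma}\label{lem:monotone}
For $m\ge1$ and $n\ge m+3$ we have
$$
M_{m,n}\cong M_{n-m-2,n},\qquad M_{m,n}\prec M_{m,n+1},\qquad M_{m,n}\prec M_{m+1,n+1}.
$$
\end{Lemma}

\begin{proof}
The vectors $P_{m+2},\dots,P_n$ form an $(n-m-1)\times(m+1)$ matrix with one row and
one column of ones. The configuration is generic exactly when all minors of all orders
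of this matrix are non-zero. Transposition therefore gives the isomorphism, which is
the classical Gale transform.

Next, write $P_{n+1}=(t_1,\dots,t_m,1)$. Then $M_{m,n+1}$ is the subset of
$M_{m,n}\times\A^m$ where none of the functions
$$
\Delta_{\bi,n+1}=t_1\Delta_{\bi,1}+\dots+t_m\Delta_{\bi,m}+\Delta_{\bi,m+1}
$$
vanishes, $\bi$ being an $m$-subset of $\{1,\dots,n\}$. Each coefficient is zero or a
unit on $M_{m,n}$, and not all of them are zero. The coordinates $t_a$ are, up to sign,
among these functions. So Lemma \ref{lem:lowest} gives $M_{m,n}\prec M_{m,n+1}$.

Finally, $M_{m,n}\cong M_{n-m-2,n}\prec M_{n-m-2,n+1}\cong M_{m+1,n+1}$.
\end{proof}

\section{Hypersurface complements as faces of $M_{m,n}$}\label{sec:plane}

\noindent In this section we show that the complement of any hypersurface in an affine
space is a face of $M_{m,n}$ when $m\ge2$ and $n-m$ is large.

\subsection{Constructible patterns}

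\begin{Definition}
Consider a configuration of $n\ge5$ distinct points of $\PP^2$ that starts with the
standard frame. Its \emph{pattern} is the set $T$ of all triples of indices of collinear
points. Let $S(T)$ be the variety of all such configurations with pattern $T$.

The \emph{prescribed lines} of $P_i$ are the lines through $P_i$ that contain at least
two of the points $P_1,\dots,P_{i-1}$. They can be read off from $T$. The pattern is
\emph{constructible} if every point has at most two prescribed lines. \fin
\end{Definition}

\begin{Lemma}\label{lem:constructible}
If $T$ is a constructible pattern, then $S(T)$ is smooth, irreducible and affine, and
$S(T)\prec M_{2,n}$.
\end{Lemma}

\begin{proof}
We build $S(T)$ point by point, starting from the frame. Suppose that the variety of
admissible positions of $P_1,\dots,P_{i-1}$ is smooth, irreducible and affine. The
prescribed lines of $P_i$ are distinct at each of its points. So the condition that
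$P_i$ lie on all of them defines a bundle over it with fibre $\PP^2$, $\PP^1$ or
$\PP^0$. From this bundle we must remove the zero set of the product of the
determinants of the triples $\{a,b,i\}\notin T$ with $a,b<i$. The product has positive
degree in $P_i$, so what remains is affine. It is smooth and irreducible, and it is
non-empty because $T$ is a pattern. The point $P_i$ automatically differs from each
earlier $P_a$, since $\{a,b,i\}\notin T$ for some $b\le4$, $b\ne a$. This proves the
first assertion.

We prove the second by induction on $\#T$. If $T=\varnothing$, then $S(T)=M_{2,n}$.
Otherwise let $j$ be the largest index that appears in $T$, and let $L$ be a prescribed
line of $P_j$. Let $T'$ be obtained from $T$ by deleting the triples $\{a,b,j\}$ with
$P_a,P_b\in L$.

Repeat the above construction, omitting the condition $P_j\in L$, and removing as before
only the zeros of determinants of triples outside $T$. The points after $P_j$ have no
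prescribed lines, so the later steps are unaffected. We obtain a smooth irreducible
affine variety $U$ of dimension $\dim S(T)+1$. Its closed subset $\{P_j\in L\}$ is
$S(T)$, and the complement is $S(T')$. Hence $T'$ is a constructible pattern, and
$S(T)\prec S(T')\prec M_{2,n}$.
\end{proof}

\subsection{Programs}

\begin{Definition}
A \emph{program} is a finite sequence $\mathbf f$ of pairwise distinct polynomials in
$K[y_1,\dots,y_N]$ that begins with $0,1,y_1,\dots,y_N$, and in which every further
term is the sum or the product of two earlier terms (possibly equal). Let
$R(\mathbf f)\subset\A^N$ be the open set where the terms take pairwise distinct
values. \fin
\end{Definition}

\begin{Lemma}\label{lem:program}
For every program $\mathbf f$ there is $n$ such that $R(\mathbf f)\prec M_{2,n}$.
\end{Lemma}

\begin{proof}
Write $R=R(\mathbf f)$. Let $\langle s\rangle=(1,s,0)$ and
$\langle\infty\rangle=(0,1,0)$ be the points at infinity of slopes $s$ and $\infty$.
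In particular $P_1=\langle0\rangle$ and $P_2=\langle\infty\rangle$.
\vskip5pt

\noindent{\bf Step 1.} To each term of the form $u+v$ or $uv$ we attach a model
quadrangle $A_1A_2A_3A_4$ in $\A^2$. The table gives its vertices and the slopes of its
six sides.
$$
\begin{array}{c|cccc|cccccc}
 &A_1&A_2&A_3&A_4&12&13&23&14&24&34\\ \hline
u+v&(0,0)&(1,0)&(1,u)&(0,-v)&0&u&\infty&\infty&v&u+v\\
uv&(0,0)&(1,1)&(1,u)&(1-v^{-1},0)&1&u&\infty&0&v&uv
\end{array}
$$
On $R$ the new term differs from all earlier ones. Hence $u,v\ne0$ in the first row,
and $u,v\ne0,1$ in the second. It follows that at every point of $R$ the four vertices
are distinct and no three are collinear. The first five slopes determine the quadrangle
up to a map
\begin{equation}\label{place}
z\mapsto(\xi,\eta)+\lambda z,\qquad\lambda\ne0.
\end{equation}

Suppose there are $g$ quadrangles, and give each its own parameters $\lambda,\xi,\eta$.
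For $0\le j\le g$ consider the configuration that consists of the standard frame, the
points $\langle f\rangle$ for all non-zero terms $f$ of the program, and the vertices of
the first $j$ quadrangles, placed by \eqref{place}. The following triples are collinear
by construction: triples at infinity; the triple $P_3,P_4,\langle1\rangle$; and two
vertices of one quadrangle together with the point at infinity of their side. Let
$R_j\subset R\times\A^{3j}$ be the set where no other triple is collinear. Then
$R_0=R$. On $R_j$ the determinant of any three of these points is zero or a unit.
\vskip5pt

\noindent{\bf Step 2.} We show that $R_{j-1}\prec R_j$. Regard the determinants that
involve the $j$-th quadrangle as polynomials in $\lambda,\xi,\eta$, in this order, over
$\mathcal O(R_{j-1})$. They are of three kinds.

$(i)$ One new vertex and two old points $Q\ne Q'$. At $\lambda=0$ the determinant is
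$$
\xi\det(P_1,Q,Q')+\eta\det(P_2,Q,Q')+\det(P_3,Q,Q').
$$
Each coefficient is zero or a unit, and not all are zero. So the lowest coefficient is
a unit.

$(ii)$ Two new vertices $A,A'$ and an old point $Q$. If $s$ is the slope of $AA'$, then
$A'-A=\lambda\varepsilon\langle s\rangle$ with a unit $\varepsilon$. The determinant
equals $\lambda\varepsilon\det(A,\langle s\rangle,Q)$. For $Q=\langle s\rangle$ the
triple is collinear by construction. For all other $Q$ the lowest coefficient is a unit
by $(i)$.

$(iii)$ Three new vertices. The determinant is $\lambda^2$ times a unit.

The functions $\xi$ and $\eta$ are, up to sign, determinants of kind $(i)$. So
$\lambda\xi\eta\ne0$ on $R_j$, and Lemma \ref{lem:lowest} gives $R_{j-1}\prec R_j$.
Thus $R\prec R_g$.
\vskip5pt

\noindent{\bf Step 3.} Number the points of the configuration for $j=g$ as follows.
First come the frame and $\langle1\rangle,\langle y_1\rangle,\dots,\langle y_N\rangle$.
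Then, for each further term $f$ in turn, come the vertices $A_1,A_2,A_3,A_4$ of its
quadrangle and the point $\langle f\rangle$. Let $T$ be the resulting pattern.

The point $\langle1\rangle$ has two prescribed lines, and each $\langle y_i\rangle$ has
one. The points $A_1,A_2,A_3,A_4,\langle f\rangle$ have $0,1,2,2,2$ prescribed lines,
respectively. So $T$ is constructible.

In any configuration with pattern $T$, the first five slopes of each quadrangle force
the sixth. By induction along the program, the configuration comes from a point of
$R_g$, and its parameters $y_i,\lambda,\xi,\eta$ are regular functions on $S(T)$.
Hence $R_g\cong S(T)$, and Lemma \ref{lem:constructible} completes the proof.
\end{proof}

\subsection{The complement of a hypersurface}

\begin{Theorem}\label{thm:face}
Let $F\in K[z_1,\dots,z_e]$ be non-zero, and let $W=\{F\ne0\}\subset\A^e$. There is
$c$ such that $W\prec M_{m,n}$ for all $m\ge2$ and $n\ge m+c$. For such $m$ and $n$,
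the group $H^{e-1}_c(\{F=0\})$ embeds in $h(M_{m,n})$.
\end{Theorem}

\begin{proof}
The second statement follows from the first by Lemmas \ref{lem:equations} and
\ref{lem:face}. By Lemmas \ref{lem:monotone} and \ref{lem:program}, it is enough to find
a program $\mathbf f$ with $W\prec R(\mathbf f)$.

We may assume that $F$ has integer coefficients. Put
$$
\Phi(x_0,\dots,x_e)=x_0^{1+\deg F}F(x_1/x_0,\dots,x_e/x_0).
$$
Take variables $y_i,t_i,t_i'$ for $0\le i\le e$, and set $x_i=y_i-t_i-t_i'$. Expand
$$
\Phi(x)=\varepsilon_1\mu_1+\dots+\varepsilon_r\mu_r,
$$
where $\varepsilon_j=\pm1$ and the $\mu_j$ are monic monomials in $y,t,t'$, possibly
repeated. Take further variables $b_0,\dots,b_r$ and consider the sequence
$$
b_0,\ \mu_1,\ b_1,\ \mu_2,\ \dots,\ b_{r-1},\ \mu_r,\ b_r .
$$
Let $\Sigma_+$ be this sequence with the $\mu_j$ of sign $-$ deleted. Let $\Sigma_-$ be
the \emph{reversed} sequence with the $\mu_j$ of sign $+$ deleted. Our program consists
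of $0$, $1$, the variables, all other monic monomials in $y,t,t'$ of degree at most
$\deg\Phi$, and all partial sums of $\Sigma_+$ and of $\Sigma_-$ with at least two
summands. The two total sums differ by $\Phi(x)$.

We claim that any other two terms remain distinct after restriction to $x=0$, that is,
after the substitution $y_i=t_i+t_i'$. Each term is a sum of a polynomial in $y,t,t'$
and of $\sum_{j\in J}b_j$ for some set $J$. So we need only compare terms with the same
$J$. The terms with $J=\varnothing$ are $0$ and the monomials. They remain distinct
because the linear forms $t_i,t_i',t_i+t_i'$ are pairwise non-proportional. For a
partial sum of $\Sigma_+$ the set $J$ is an initial segment of $\{0,\dots,r\}$, for a
partial sum of $\Sigma_-$ it is a final segment, and for a variable $b_j$ with $0<j<r$
it is neither. Only the whole set is both initial and final, and it belongs only to the
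two total sums. Lastly, two partial sums of one sequence with the same $J$ differ by a
single monomial, which remains non-zero. This proves the claim.

In particular, we do have a program $\mathbf f$. Let $G$ be the product of the
differences of all pairs of terms other than the pair of total sums. In the coordinates
$x,t,t',b$ we have
$$
R(\mathbf f)=\{\Phi(x)\,G(x,t,t',b)\ne0\},\qquad G(0,t,t',b)\ne0\ \text{ in }K[t,t',b].
$$
All the variables $t_i,t_i',b_j$ divide $G$, and $x_0$ divides $\Phi$. The substitution
$x_i=x_0z_i$ for $1\le i\le e$ therefore identifies $R(\mathbf f)$ with the set
$$
z\in W,\qquad x_0\prod_it_it_i'\prod_jb_j\cdot G(x_0,x_0z,t,t',b)\ne0 .
$$
Order the variables $x_0,t,t',b$ so that $x_0$ comes first. The lowest coefficient of
the last factor is that of $G(0,t,t',b)$, which is a non-zero constant. By Lemma
\ref{lem:lowest}, $W\prec R(\mathbf f)$.
\end{proof}

\section{Minimal representations}\label{sec:minimal}

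\subsection{Concentration in one degree}

\begin{Lemma}\label{lem:twist}
Every effective representation has exactly one minimal twist. An effective
representation of weight one is minimal.
\end{Lemma}

\begin{proof}
If $\rho$ occurs in $H^i_c(Z)$, then $\rho(-1)$ occurs in $H^{i+2}_c(Z\times\A^1)$.
The twist $(j)$ lowers weights by $2j$, so by (W) the representation $\rho(j)$ is not
effective for $2j>i$. This gives the first statement. If $\rho$ has weight one, then
$\rho(1)$ has negative weight and is not effective.
\end{proof}

\begin{Lemma}\label{lem:minimal}
Let $\rho$ be minimal.

$a)$ $\rho$ does not occur in $H^i_c(Z)$ if $i>\dim Z$.

$b)$ If $V$ is smooth and affine of pure dimension $e$, then $\rho$ does not occur in
$H^i_c(V)$ for $i\ne e$. Hence $(-1)^e\chi_\rho(V)=[h(V):\rho]$.

$c)$ Let $V'$ be a dense open subset of such a variety $V$. If $\rho$ occurs in $h(V)$,
then it occurs in the image of $H^e_c(V')\to H^e_c(V)$.

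$d)$ $\rho$ occurs in $H^e_c(Z)$ for some $e\ge0$ and some hypersurface
$Z\subset\A^{e+1}$.
\end{Lemma}

\begin{proof}
$a)$ We use induction on $e=\dim Z$; the case $e=0$ is clear. Choose a smooth affine
open set $V\subset Z$ of pure dimension $e$ whose complement has smaller dimension. By
\eqref{les} and induction, it is enough to treat $V$. A general hyperplane section $V'$
as in (L) exists over a finite extension $K'$ of $K$. Regard $V\otimes_KK'$ and $V'$ as
varieties over $K$. If $\rho$ occurs in $H^i_c(V)$, then it occurs in
$H^i_c(V\otimes_KK')$, and by (L) the twist $\rho(1)$ occurs in $H^{i-2}_c(V')$. This
contradicts minimality.

$b)$ Combine $(a)$ with (A).

$c)$ The cokernel embeds in $H^e_c(V\setminus V')$, where $\rho$ does not occur by $(a)$.

$d)$ Let $e$ be the least dimension of a variety $Z$ such that $\rho$ occurs in
$H^*_c(Z)$. By \eqref{les}, the multiplicities $[H^i_c(Z):\rho]$ do not change when a
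closed subset of dimension less than $e$ is removed or added. So we may take $Z$
irreducible, smooth and affine, and then $\rho$ occurs in degree $e$ by $(b)$. Since $K$
is perfect, $Z$ is birational to a hypersurface in $\A^{e+1}$. This hypersurface has the
same multiplicities.
\end{proof}

\subsection{Ten points in the plane and nine points in space}
The curve $E$ of Theorem \ref{arcs} is the modular curve $X_1(11)$. Its discriminant is
$-11$.

\begin{Lemma}\label{lem:eleven}
Let $K\ne\F_{11}$, and let $\rho$ occur in $H^1(E)$. Then $\rho$ occurs in $h(M_{2,10})$
and in $h(M_{3,9})$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:twist}, $\rho$ is minimal. Let $\Gamma\subset\A^2$ be the curve
\begin{equation}\label{gamma}
x^2y-x=y^2-y .
\end{equation}
Multiplying by $y$ and putting $w=xy$, we see that $\Gamma$ and $E$ become isomorphic
after finitely many points are removed. The cohomology of a finite set has weight zero,
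so $\rho$ occurs in $H^1_c(\Gamma)$.

Both $M_{2,10}$ and $M_{3,9}$ are open in $\A^{12}$. In each case we shall list eleven
determinants whose common zero set in $\A^{12}$ is isomorphic to $\Gamma$. Let $V$ be
the set where none of the eleven vanishes. By Lemma \ref{lem:equations}, $\rho$ occurs
in $h(V)$. Our space is a dense open subset of $V$, so Lemma \ref{lem:minimal}$(c)$ then
finishes the proof.
\vskip5pt

\noindent Let $m=2$, so that $P_3=(0,0)$ and $P_4=(1,1)$. The determinants of the ten
triples
\begin{gather*}
(3,4,5),\ (3,4,6),\ (2,5,7),\ (1,6,7),\ (2,4,8),\\
(1,5,8),\ (2,3,9),\ (1,4,9),\ (2,6,10),\ (3,8,10)
\end{gather*}
vanish exactly when, for some $x$ and $y$,
\begin{gather*}
P_5=(x,x),\quad P_6=(y,y),\quad P_7=(x,y),\\
P_8=(1,x),\quad P_9=(0,1),\quad P_{10}=(y,xy).
\end{gather*}
The eleventh equation $\Delta_{7,9,10}=0$ then reads $x(xy-1)=y(y-1)$, which is
\eqref{gamma}.
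\vskip5pt

\noindent Let $m=3$, so that $P_4=(0,0,0)$ and $P_5=(1,1,1)$. The determinants of the
ten quadruples
$$
2356,\ 1256,\ 1357,\ 1247,\ 2378,\ 3458,\ 2349,\ 1369,\ 1459,\ 1289
$$
vanish exactly when, for some $x$ and $y$,
$$
P_6=(1,x,1),\quad P_7=(y,1,0),\quad P_8=(y,y,x),\quad P_9=(0,x,x).
$$
The eleventh determinant $\Delta_{4,6,7,8}$ is then $\pm(x-x^2y+y^2-y)$, and we obtain
\eqref{gamma} again.
\end{proof}

\section{The $\Sn$ action on cohomology}\label{sec:sym}

\noindent Here $m\ge2$ is fixed and $n$ is large. We construct a degeneration that has
no symmetries. Residues along it will separate a cohomology class from all its
translates under $\Sn$.

\subsection{An asymmetric system of incidences}
Choose a prime $k$ with $\sqrt n\le k\le2\sqrt n$, and put $N=m^2k$. For large $n$ we
have $k>m^2$ and $k^2/5\le n-N\le k^2$. Identify $\{1,\dots,N\}$ with
$\{1,\dots,m^2\}\times\F_k$ in such a way that $A_0=\{1,\dots,m\}$ lies in
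$\{1\}\times\F_k$. For $\alpha,\beta\in\F_k$ consider the subset
$$
\{(s,\alpha s+\beta)\mid1\le s\le m^2\}.
$$
Two such subsets have at most one common element, and those with a fixed $\alpha$ form a
partition of $\{1,\dots,N\}$. List them by increasing $\alpha$, take the first $n-N$,
and call these the \emph{blocks} $B_{N+1},\dots,B_n$. Every index $v\le N$ lies in at
least $\delta=\lfloor k/5\rfloor$ blocks.

Suppose that every block has been split into $m$ unordered \emph{parts} of size $m$. No
set is a part of two different blocks, and $A_0$ is not a part. Define two families of
$(m+1)$-subsets of $\{1,\dots,n\}$:
\begin{align*}
\mathcal S&=\{A\cup\{j\}\mid j>N,\ A\text{ is a part of }B_j\},\\
\mathcal S'&=\mathcal S\cup\{A_0\cup\{j\}\mid j>N\}\cup
\{\text{all $(m+1)$-subsets of }\{1,\dots,N\}\}.
\end{align*}

\begin{Lemma}\label{lem:asym}
For large $n$ the splittings can be chosen so that the identity is the only
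$\sigma\in\Sn$ with $\sigma(\mathcal S)\subset\mathcal S'$.
\end{Lemma}

\begin{proof}
Choose the splittings independently and uniformly at random. Each block has at least
three splittings. Call a permutation $\gamma\ne1$ of $\{1,\dots,N\}$ \emph{bad} if it
carries every split block, with at most one exception, to a split block. We first show
that with positive probability there is no bad permutation.

Let $\gamma$ move exactly $s$ indices. A block that contains a moved index $v$ and is
preserved by $\gamma$ also contains $\gamma(v)$. So $v$ lies in at most one preserved
block, and at least $s(\delta-1)/m^2$ blocks are moved. If $\gamma$ can be bad at all,
then all but at most one of them are carried to blocks. Each pair $\{B,\gamma B\}$ that
arises in this way meets at most two others. Hence we can select $t\ge\varepsilon sk$
disjoint pairs, where $\varepsilon>0$ depends only on $m$.

For each selected pair, $\gamma$ matches the two splittings with probability at most
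$1/3$, and these events are independent. So for large $n$ the permutation $\gamma$ is
bad with probability at most $t\,3^{1-t}\le2^{-t}$. At most $N^s$ permutations move
exactly $s$ indices, and $\sum_{s\ge2}(N2^{-\varepsilon k})^s<1$ for large $n$. We can
therefore fix splittings that admit no bad permutation.

Now let $\sigma(\mathcal S)\subset\mathcal S'$. An index $v\le N$ lies in at least
$\delta>m+1$ members of $\mathcal S$, while an index $j>N$ lies in only $m+1$ members of
$\mathcal S'$. So $\sigma$ preserves $\{1,\dots,N\}$. It then carries each part of $B_j$
to a part of $B_{\sigma(j)}$ or to $A_0$, and the latter happens for at most one part of
one block. Since there are no bad permutations, $\sigma$ fixes $1,\dots,N$. Each part of
$B_j$ is then a part of $B_{\sigma(j)}$, and so $\sigma(j)=j$.
\end{proof}

\begin{Lemma}\label{lem:generic}
Let $P_1,\dots,P_N$ be general points of $\PP^m$. For $j>N$ let $P_j$ be the intersection
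point of the $m$ hyperplanes spanned by the parts of $B_j$. Then $m+1$ of the points
$P_1,\dots,P_n$ are dependent only if their indices form a member of $\mathcal S$.
\end{Lemma}

\begin{proof}
A general tuple $(P_v)_{v\in B_j}$ can also be produced in the opposite order: choose
$P_j$, then $m$ general hyperplanes through it, then $m$ general points on each
hyperplane. Any $m-1$ of the points on one hyperplane are then general points of
$\PP^m$, independent of $P_j$. This has the following consequence. Let $C\subset B_j$
and $\#C\le m$. Fix general points $P_v$ for $v\in C$, and let the other points of the
block vary. If $C$ is not a part, then $P_j$ sweeps out a dense subset of $\PP^m$. If
$C$ is a part, then $P_j$ sweeps out a dense subset of the hyperplane $H_C$ spanned by
the points $P_v$, $v\in C$.

Put $B_v=\{v\}$ for $v\le N$, so that every $P_i$ depends only on the points indexed by
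$B_i$. Let $j>N$, let $I$ be a set of at most $m$ other indices, and put
$C=B_j\cap\bigcup_{i\in I}B_i$. Then $\#C\le\#I$. Moving the points indexed by
$B_j\setminus C$ does not move any $P_i$ with $i\in I$. Therefore:
\vskip5pt

$(*)$ \emph{if $C$ is not a part of $B_j$, then $P_j$ is not in the span of the points
$P_i$, $i\in I$.}
\vskip5pt

\noindent Applying $(*)$ with $\#I<m$, we see by induction that any $m$ of our points are
independent. So a dependent set of $m+1$ points has the form $I\cup\{j\}$, where $j>N$,
the point $P_j$ lies in the hyperplane spanned by the $P_i$, $i\in I$, and $C$ is a part
of $B_j$. Since $P_j$ sweeps out a dense subset of $H_C$, this hyperplane is $H_C$. Thus
$P_i\in H_C$ for all $i\in I$. For $i>N$ this is impossible by $(*)$, applied to $i$ and
the set $C$, because $C$ is not a part of $B_i$. For $i\le N$ it means that $i\in C$.
Hence $I=C$.
\end{proof}

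\subsection{Residues}
Let $U$ be an open subset of $M\times\A^r$, where $M$ is smooth. Let $D_1,\dots,D_r$ be
the zero sets in $U$ of the coordinates of $\A^r$, and put $Y=\bigcap D_a$ and
$U^\circ=U\setminus\bigcup D_a$. We regard $Y$ as an open subset of $M$. Composing the
residue maps of $r$ Gysin sequences gives
$$
\Res\colon H^{i+r}(U^\circ)\to H^i(Y)(-r).
$$
Up to sign this map does not depend on the order of the divisors. It therefore vanishes
on any class that extends to $U\setminus\bigcup_{a\ne b}D_a$ for some $b$. Let
$\omega\in H^r(\mathbb G_m^r)(r)$ be the product of the logarithmic classes of the
coordinates. Then $\Res(\alpha\times\omega)=\pm\alpha|_Y$ for $\alpha\in H^i(M)(-r)$.

\begin{Theorem}\label{thm:regular}
Let $\rho$ be a minimal representation that occurs in $h(M_{m,N})$ for all large $N$.
Then $\Lambda[\Sn]\otimes\rho$ is a subquotient of $h(M_{m,n})$ for all large $n$.
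\end{Theorem}

\begin{proof}
Take $N$, $\mathcal S$ and $\mathcal S'$ as in Lemma \ref{lem:asym}. Put $M=M_{m,N}$,
$e=\dim M$ and $r=\#\mathcal S=m(n-N)$, so that $d=e+r$.

Let $\Omega\subset(\PP^m)^n$ be the set where the determinants indexed by $\mathcal S'$
are non-zero. A unique projective transformation moves a given $P\in\Omega$ into
$M\times(\A^m)^{n-N}$. After this transformation, record the first $N$ points and the
values $\Delta_\bi$ for $\bi\in\mathcal S$. We obtain a projectively invariant morphism
$$
\phi\colon\Omega\to M\times\mathbb G_m^r .
$$

Let $U\subset M\times(\A^m)^{n-N}$ be the open set defined by two conditions:
$\Delta_\bi\ne0$ for all $\bi\notin\mathcal S$; and for each $j>N$ the $m$ functions
$P_j\mapsto\Delta_{A,j}$, where $A$ is a part of $B_j$, form an affine coordinate system
on $\A^m$. The projection to $M$ and the functions $\Delta_\bi$, $\bi\in\mathcal S$,
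identify $U$ with an open subset of $M\times\A^r$. In the notation above,
$U^\circ\subset M_{m,n}$, and $Y\ne\varnothing$ by Lemma \ref{lem:generic}. Restriction to
$U^\circ$ defines the map $\Res$ on $H^d(M_{m,n})$.

For $\alpha\in H^e(M)(-r)$ let $\widetilde\alpha\in H^d(M_{m,n})$ be the restriction of
$\phi^*(\alpha\times\omega)$. Then $\Res\widetilde\alpha=\pm\alpha|_Y$. Let $\sigma\ne1$.
By Lemma \ref{lem:asym} there is $\bi\in\mathcal S$ with $\sigma(\bi)\notin\mathcal S'$.
The permuted configuration $\sigma P$ lies in $\Omega$ as soon as all determinants of $P$
other than $\Delta_\bi$ are non-zero. So $\phi\circ\sigma$ extends across the divisor
$\{\Delta_\bi=0\}$, away from the other divisors, and
$\Res\sigma^*\widetilde\alpha=0$.

Consider the maps
$$
\Lambda[\Sn]\otimes H^e(M)(-r)\to H^d(M_{m,n})\to\Lambda[\Sn]\otimes H^e(Y)(-r)
$$
given by $\sigma\otimes\alpha\mapsto(\sigma^{-1})^*\widetilde\alpha$ and
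$\beta\mapsto\sum_\sigma\sigma\otimes\Res\sigma^*\beta$. They commute with $\Sn$ and with
the Galois group. By the previous paragraph their composition is, up to sign, the tensor
product of the identity with the restriction from $M$ to $Y$.

Now dualize, using Poincar\'e duality and $d=e+r$. We find that $\Lambda[\Sn]\otimes J$
is a subquotient of $H^d_c(M_{m,n})$, where $J$ is the image of $H^e_c(Y)\to H^e_c(M)$.
Since $N\to\infty$ as $n\to\infty$, Lemma \ref{lem:minimal}$(c)$ shows that $\rho$ occurs
in $J$.
\end{proof}

\section{The proofs of Theorems \ref{main}, \ref{count} and \ref{arcs}}\label{sec:proofs}

\noindent We begin by comparing the reduced space with the configuration spaces themselves.

\begin{Remark}\label{rem:section}
For $X=\mathbb{CP}^m$ and for $X=\C^m$, the projection $\mathcal E^n(X,gp)\to M_{m,n}$ is
injective on cohomology, because it has a continuous section. For $\mathbb{CP}^m$ the
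section is given by the standard frame. For $\C^m$, choose a continuous function
$\varepsilon(P)>0$ on $M_{m,n}$ so small that the form
$z_{m+1}+\varepsilon(P)(z_1+\dots+z_m)$ vanishes at none of the points $P_i$. Taking this
form as the new last coordinate moves $P$ into $\C^m$. \fin
\end{Remark}

\subsection{Proof of Theorem \ref{main}}\label{ss:main}
We may assume that $H^i_c(Z)\ne0$. If $Z'\to Z$ is a Zariski locally trivial bundle with
fibre $\A^a$, then
\begin{equation}\label{bundle}
H^{i+2a}_c(Z')\cong H^i_c(Z)(-a).
\end{equation}
By Jouanolou's lemma \cite[Lemme 1.5]{Jouanolou}, every quasi-projective variety is the
base of such a bundle with affine total space. So we may assume that
$Z=\{f_1=\dots=f_r=0\}\subset\A^N$, with $N>\max(i,\dim Z)$. By \eqref{les}, the group
$H^i_c(Z)$ embeds in $H^{i+1}_c(\A^N\setminus Z)$. The hypersurface
$$
V=\{y_1f_1+\dots+y_rf_r=1\}\subset\A^{N+r}
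$$
is a bundle over $\A^N\setminus Z$ with fibre $\A^{r-1}$. Hence $V$ is smooth, and by
\eqref{bundle} a twist of $H^i_c(Z)$ embeds in some group $H^k_c(V)$. By (A), $k\ge\dim V$.

Suppose that $k>\dim V$. Let $V'$ be the section of $V$ by a general hyperplane, which we
can choose over $\Q$. It is again a smooth hypersurface in an affine space, and $H^k_c(V)$
is a quotient of $H^{k-2}_c(V')(-1)$ by (L). Passing from $(V,k)$ to $(V',k-2)$ lowers
$k-\dim V$ by one. After finitely many steps we find that a twist of $H^i_c(Z)$ is a
subquotient of $H^{e-1}_c(\{F=0\})$ for some hypersurface $\{F=0\}\subset\A^e$. By Theorem
\ref{thm:face}, this group embeds in $H^d_c(M_{m,n})$ for all $m\ge2$ and $n\ge m+c$. This
proves $(a)$.

If $Z$ is smooth, apply $(a)$ in degree $2\dim Z-i$, enlarging $c$ if necessary. By
Poincar\'e duality on $Z$ and on $M_{m,n}$, a twist of $H^i(Z)$ is a subquotient of
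$H^d(M_{m,n})$. Now $(b)$ follows from Remark \ref{rem:section}. \hfill$\square$

\subsection{Proof of Theorem \ref{count}}
By Lemma \ref{lem:minimal}$(d)$ and Theorem \ref{thm:face}, there is $c$ such that $\rho$
occurs in $h(M_{m,n})$ for all $m\ge2$ and $n\ge m+c$. Lemma \ref{lem:minimal}$(b)$ now
gives $(a)$, and Theorem \ref{thm:regular} gives the first assertion of $(b)$.

We have $H^i_c(M_{m,n}/\Sn)=H^i_c(M_{m,n})^{\Sn}$, and taking invariants is exact. So
$\rho$ occurs in this group for $i=d$. By Lemma \ref{lem:minimal}$(b)$ it occurs for no
other $i$. \hfill$\square$

\subsection{Proof of Theorem \ref{arcs}}
Put $a=m-1$ and $b=n-m-3$. The three operations of Lemma \ref{lem:monotone} replace
$(a,b)$ by $(b,a)$, by $(a,b+1)$ and by $(a+1,b)$. The spaces $M_{2,10}$ and $M_{3,9}$
correspond to $(1,5)$ and $(2,3)$, and every pair with $ab>4$ can be reached from one of
these. By Lemmas \ref{lem:eleven} and \ref{lem:face}, $\rho$ occurs in $h(M_{m,n})$. It
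has weight one, so it is minimal, and $(-1)^d\chi_\rho(M_{m,n})>0$ by Lemma
\ref{lem:minimal}$(b)$.

Each of the three counting functions has the form $Q(q)N_{m,n}(q)$ with a non-zero
polynomial $Q$. Let $\kappa q^j$ be the term of lowest degree in $Q$. Multiplying
\eqref{trace} by $Q(q)$, we express the function as a linear combination of Frobenius
traces of irreducible representations. No twist $\rho(s)$ with $s>0$ is effective, so the
coefficient of $\rho(-j)$ is $\kappa\chi_\rho(M_{m,n})\ne0$. The representation
$\rho(-j)$ has odd weight.

On large primes $q$, a quasipolynomial is a linear combination of functions $\psi(q)q^t$,
where $\psi$ is a Dirichlet character. These are Frobenius traces of one-dimensional
representations of even weight. For $K=\Q$, the Chebotarev theorem and the linear
independence of irreducible characters show that our function is not such a combination.

On the powers $q=p^s$ with $s$ large, a quasipolynomial is a linear combination of
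exponentials $(\zeta p^t)^s$, where $\zeta$ is a root of unity. For $K=\F_p$, our function
contains with a non-zero coefficient an exponential $\alpha^s$ with $|\alpha|=p^{j+1/2}$.
Distinct exponentials are linearly independent, so again the function is not a
quasipolynomial. \hfill$\square$
\vskip7pt

\noindent We end with the consequence of Theorem \ref{count} for unordered configurations.

\begin{Corollary}\label{unordered}
Let $m\ge2$, let $X=\mathbb{CP}^m$ or $\C^m$, and let $\rho$ be an irreducible
representation of $\Gal(\overline\Q/\Q)$ that occurs in the cohomology of a smooth variety
over $\Q$. For all large $n$, a Tate twist of $\rho$ occurs in $H^d(\mathcal C^n(X,gp))$.
\end{Corollary}

\begin{proof}
By Poincar\'e duality and Lemma \ref{lem:twist}, some twist of the dual of $\rho$ is
minimal. By Theorem \ref{count}$(b)$, it occurs in $H^d_c(M_{m,n})^{\Sn}$ for large $n$.
Hence a twist of $\rho$ occurs in $H^d(M_{m,n})^{\Sn}$. By Remark \ref{rem:section}, this
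group embeds in $H^d(\mathcal E^n(X,gp))^{\Sn}=H^d(\mathcal C^n(X,gp))$.
\end{proof}

\end{document}
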